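\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}_q(v_0)}
\newcommand{\B}{\mathcal{B}_q(v_0)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\hd}{\operatorname{hypdim}}

\begin{document}

\title[Real crossings and dimension of $q$-plane Potts zeros]{Real Crossings and Hausdorff Dimension of the $q$-Plane Potts Zeros on the Diamond Hierarchical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B$ be the continuous accumulation locus of the $q$-plane zeros of the Potts partition function on the Diamond Hierarchical Lattice, at a fixed value $v_0\neq0$ of the temperature variable. We determine the intersection of $\B$ with the real axis completely, for every real $v_0$. It is infinite precisely when $-4<v_0<0$, and we find the rate at which the crossings accumulate. For the chromatic zeros, $q_n-32/27\sim32\pi^2/(81n^2)$. For every complex $v_0$ we show that $\B$ equals the closure of the set of active parameters of the renormalization mapping. We also prove that $\B$ has Hausdorff dimension two for the antiferromagnet at every finite temperature, which was known only at zero temperature. For the ferromagnet the dimension is two at high temperature and less than two at low temperature.
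\end{abstract}

\maketitle

\section{Introduction}

Let $D_0$ be a single edge, and obtain $D_{m+1}$ from $D_m$ by substituting two parallel paths of length two for every edge. The formal limit of these graphs is the Diamond Hierarchical Lattice (DHL). The Potts partition function of a graph $G$ is
\[
Z(G,q,v)=\sum_{G'\subseteq G}q^{k(G')}v^{e(G')},
\]
where $G'$ runs over the spanning subgraphs, $k$ counts components, and $e$ counts edges. The ferromagnet has $v>0$ and the antiferromagnet has $-1\le v<0$. The zero-temperature value $v=-1$ gives the chromatic polynomial.

Throughout we fix $v_0\ne0$; at $v_0=0$ all zeros lie at the origin. Call $q$ a \emph{limit of zeros} if each of its neighborhoods contains a zero of $Z(D_m,\cdot,v_0)$ for infinitely many $m$. The continuous accumulation locus $\B$ consists of the limits of zeros that are not isolated among all such limits.

Chang, Roeder, and Shrock \cite[Theorems 7.1 and 8.1]{CRS} proved that $\B$ meets the real axis in exactly two points when $v_0>0$. For $-1\le v_0<0$ they found the smallest and largest real crossings and produced an infinite convergent sequence of crossings between them. The other crossings were not determined. They also proved that $\B$ contains the set $\A$ of active parameters of the renormalization mapping, and left open whether it can be larger \cite[\S5.3]{CRS}. Chio and Roeder \cite{CR} proved that the zeros equidistribute when $v_0$ is algebraic, and that $\mathcal B_q(-1)$ has Hausdorff dimension two. Their dimension argument finds copies of the Mandelbrot set and requires $v_0$ to be a critical value, so it applies at no other temperature; see \cite[\S6]{CRS}. More recently, Chang and Shrock \cite{CS} calculated region diagrams and special crossings for other hierarchical lattices, again at $v_0=-1$.

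We prove three results.
\begin{itemize}
\item[(i)] $\B=\overline{\A}$ for every complex $v_0\ne0$ (Theorem \ref{THM:AB}).
\item[(ii)] For every real $v_0\neq0$ we list all the real crossings and give their asymptotics (Theorem \ref{THM:REAL}).
\item[(iii)] $\B$ has dimension two for all $v_0$ in an explicit open subset of $\C$ that contains the whole antiferromagnetic range, and also for small $v_0>0$. This fails for large $|v_0|$ (Theorem \ref{THM:DIM}).
\end{itemize}
The proof of (iii) uses parabolic implosion, following Shishikura \cite{Sh1} and McMullen \cite{McM}. The new difficulty is that a parabolic point need not attract a noncritical orbit. We show that $v_0$ is attracted along one of a few explicit sequences of parabolic parameters tending to $q=0$.

Section \ref{SEC:RG} describes the renormalization mapping. Section \ref{SEC:CD} contains the general complex dynamics, including the proof of (i). Results (ii) and (iii) are stated in Section \ref{SEC:ZEROS} and proved in Sections \ref{SEC:REAL} and \ref{SEC:DIM}. Section \ref{SEC:END} concludes.

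\section{The RG Transformation and Its Fixed Points}\label{SEC:RG}

\subsection{The RG transformation as a second iterate}
For $q\ne0$ one has $Z(D_m,q,v)=0$ if and only if $F_q^m(v)=-q$, where
\[
F_q(v)=\frac{v^2(2q+4v+v^2)}{(q+2v)^2}=\Big(1+\frac{v^2}{q+2v}\Big)^2-1
\]
is the renormalization-group (RG) transformation \cite[\S5.2]{CRS}. It is conjugate to the second iterate of a quadratic rational map (compare \cite{YZ}). Indeed, if
\[
f_q(w)=\frac{q}{w^2+2w},\qquad\text{then}\qquad f_q^2(q/v)=q/F_q(v).
\]
Fix a number $a$ with $a^2+2a=v_0$. Then $f_q(a)=q/v_0$, so for $q\neq0$
\begin{equation}\label{EQ:ZEROS}
Z(D_m,q,v_0)=0\quad\Longleftrightarrow\quad f_q^{2m+1}(a)=-1 .
\end{equation}
The critical points of $f_q$ are $-1$ and $\infty$, and $\{0,\infty\}$ is a superattracting cycle. We say that a point \emph{escapes} if it is attracted to this cycle.

From $f_q^2(w)=w^2(w+2)^2/(q+2w^2+4w)$ we read off two facts. For large $|q|$ we have $|f_q^2(w)|\ge2|w|$ on $|w|\ge|q|$, so the critical value $-q$ escapes and $f_q$ is hyperbolic. As $q\to0$,
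\begin{equation}\label{EQ:LIMIT}
f_q^2(w)\to P(w):=w+w^2/2\quad\text{locally uniformly on }\widehat\C\setminus\{0,-2\}.
\end{equation}
We write $\mathcal K$ for the parabolic basin of $P$.

\subsection{Fixed points}
The map $f_q$ has a fixed point $w$ of multiplier $\mu$ when
\begin{equation}\label{EQ:MU}
q=\frac{8(1+\mu)^2}{(2+\mu)^3},\qquad w=-\frac{2(1+\mu)}{2+\mu}.
\end{equation}
In the $v$ plane,
\begin{equation}\label{EQ:FV}
F_q(v)-v=\frac{v\,(v^3-2qv-q^2)}{(q+2v)^2}.
\end{equation}
The fixed points other than $0$ and $\infty$ are $v=s^2-1$, where $q=(s-1)^2(s+1)$. Their multipliers are $4s^2/(1+s)^2$. For real $q\neq0$ there is one positive fixed point, the repelling point $v_c=t^2-1$, where $t=t(q)>1$ is given by
\[
q=(t-1)^2(t+1)\quad(q>0),\qquad q=-(t+1)^2(t-1)\quad(q<0).
\]
Negative fixed points exist only for $0<q\le32/27$. The larger one is $v_+=\sigma^2-1$, where
\[
q=(1+\sigma)^2(1-\sigma),\qquad 1/3\le\sigma<1 .
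\]
Both $\sigma$ and $v_+$ decrease with $q$. For $q<32/27$ the point $v_+$ is repelling and the other point $v_-$ is attracting. They merge at $-8/9$ when $q=32/27$.

\section{Results from Complex Dynamics}\label{SEC:CD}

\subsection{Active and passive parameters}
A parameter in $\C\setminus\{0\}$ is \emph{passive} if the functions $q\mapsto f_q^n(a)$, or equivalently $q\mapsto F_q^m(v_0)$, form a normal family near it. The other nonzero parameters form the active locus $\A$. A parameter is passive if $a$ is attracted to an attracting cycle. It is active if $a$ lands non-persistently on a repelling cycle. We use two known results.

\begin{itemize}
\item[(A1)] $\A$ has no isolated points, and each of its points is a limit of zeros \cite[Lemmas 5.1--5.3]{CRS}.
\item[(A2)] On a connected open set $U$ of passive parameters, one of the following holds: $a$ is never preperiodic; $a$ is persistently preperiodic; $a$ is attracted throughout $U$ to a persistently attracting cycle; or there is a persistently irrationally neutral cycle. This is \cite[Theorem 4]{DF}; see \cite{CR} for noncritical marked points.
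\end{itemize}

\subsection{The zeros accumulate only on the active locus}

\begin{theorem}\label{THM:AB}
Let $v_0\in\C\setminus\{0\}$. A connected open set of passive parameters contains only finitely many limits of zeros. Hence $\B=\overline{\A}$, the closure being taken in $\C$.
\end{theorem}

The proof exploits the fact that the target $-1$ in \eqref{EQ:ZEROS} is a critical point.

\begin{proof}
Let $U$ be such a set and apply (A2). The orbit $F_q^m(v_0)$ tends to $\infty$ for $q$ near $-2v_0$ and to $0$ for large $|q|$, so $a$ is not persistently preperiodic. A persistently neutral cycle would continue algebraically to large $|q|$, where $f_q$ is hyperbolic. Two cases remain.

Suppose that $a$ is attracted to a cycle of period $p$. At a limit of zeros in $U$ this cycle must contain $-1$. The equation $f_q^p(-1)=-1$ fails for large $|q|$, so it has finitely many solutions.

Suppose that $a$ is never preperiodic, and put $z_n(q)=f_q^n(a)+1$. Since $f_q(w)$ depends only on $(w+1)^2$, we have
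\begin{equation}\label{EQ:PM}
z_n(q)\ne\pm z_{n'}(q)\qquad(n\ne n',\ q\in U).
\end{equation}
Assume that $z_{n_j}(q_j)=0$ with $n_j$ strictly increasing and $q_j\to q_*\in U$. After passing to a subsequence, the $z_{n_j}$ are holomorphic on a disc about $q_*$ that contains all the $q_j$, and they converge there to a function $\psi$ with $\psi(q_*)=0$. By \eqref{EQ:PM}, the functions $z_{n_j}+z_{n_{j+1}}$ have no zeros. They tend to $2\psi$, so $\psi\equiv0$ by Hurwitz's Theorem. For fixed $j$, the zero-free functions $z_{n_j}-z_{n_i}$ then tend to $z_{n_j}$ as $i\to\infty$. This limit vanishes at $q_j$, so $z_{n_j}\equiv0$ for every $j$, contrary to \eqref{EQ:PM}. In this case $U$ contains no limit of zeros.

Finally, (A1) gives $\overline{\A}\subset\B$. A point outside $\overline{\A}$ has a punctured disc of passive parameters around it, so it is not in $\B$.
\end{proof}

\subsection{From the dynamical plane to the $q$ plane}
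A \emph{hyperbolic set} for $f$ is a compact forward invariant set on which $f$ is uniformly expanding. The supremum of the dimensions of such sets is denoted $\hd f$. The next lemma is Theorem 1 of \cite{Sh1}, adapted to a noncritical point.

\begin{lemma}\label{LEM:TRANSFER}
If $U$ is a neighborhood of $q_*\in\A$, then $\dim_H(\A\cap U)\ge\hd f_{q_*}$.
\end{lemma}

\begin{proof}
Let $X$ be a hyperbolic set for $f_{q_*}$ and let $0<s<\dim_HX$. The local dimension $\lim_{r\to0}\dim_H(X\cap\D_r(x))$ exceeds $s$ at infinitely many $x\in X$. Choose three such points $x_i$. Over a small disc $U'\subset U$ about $q_*$, the set $X$ undergoes a holomorphic motion $\iota_q$ that conjugates the dynamics. Its H\"older exponents tend to $1$ as $q\to q_*$ \cite[Lemma 3.1]{Sh1}, so we may assume that the three local dimensions stay above $s$.

By Montel's Theorem, $f_{q'}^n(a)=\iota_{q'}(x_i)$ for some $q'\in U'$, $n$, and $i$. No identity $f_q^n(a)\equiv\iota_q(x)$ can hold, since it would make $q_*$ passive. In this situation \cite[Lemma 3.2]{Sh1} says that the dimension of $\{q\in U':f_q^n(a)\in\iota_q(X)\}$ is at least the local dimension of $\iota_{q'}(X)$ at $\iota_{q'}(x_i)$. All these parameters are active, because at each of them the orbit of $a$ lands non-persistently on an expanding set.
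\end{proof}

\section{Zeros in the $q$ Plane}\label{SEC:ZEROS}

\subsection{Crossings of the real axis}
For $V>0$ put
\[
p_V(t)=(t^2-1)^2-2V(1+t)+V^2,\qquad \beta(V)=V(2+\sqrt V).
\]
The function $p_V$ is strictly convex on $t\ge1$, and $p_V(1)=V(V-4)$. So it has at most two roots $t>1$, and exactly one if $V<4$. In the latter case let $\alpha(V)$ be the value of $(t-1)^2(t+1)$ at that root. For $V=-v_0\in(0,4)$ put
\[
q_\infty=\begin{cases}
V(1+\sqrt{1-V})&\text{if }0<V\le8/9,\\
32/27&\text{if }8/9\le V\le16/9,\\
V(2-\sqrt V)&\text{if }16/9\le V<4.
\end{cases}
\]

\begin{theorem}\label{THM:REAL}
Let $v_0\neq0$ be real and let $V=-v_0$.
\begin{itemize}
\item[(a)] If $-4<v_0<0$, then
\[
\B\cap\R=\{0,\,q_\infty\}\cup\{q_0,q_1,q_2,\dots\},
\]
where $q_0=\beta(V)$, $q_1=\alpha(V)$, and $q_n$ decreases strictly to $q_\infty$. For each $k\ge0$, the points $q_{2k}$ and $q_{2k+1}$ are the only nonzero real parameters at which the orbit of $v_0$ first reaches $v_c$ at step $k+1$. The limit of $F_q^m(v_0)$ is $v_-$ on $(0,q_\infty)$, it is $\infty$ on each interval $(q_{2k+1},q_{2k})$, and it is $0$ on the other components of $\R\setminus\B$.

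\item[(b)] In case {\rm(a)}, as $n\to\infty$,
\[
q_n-q_\infty\sim\frac{32\pi^2}{81n^2}\ \ \text{if }\tfrac89<V<\tfrac{16}9,\qquad
q_n-q_\infty\sim\frac{8\pi^2}{81n^2}\ \ \text{if }V\in\{\tfrac89,\tfrac{16}9\}.
\]
Otherwise $q_n-q_\infty\asymp\big(\frac{1-\sigma}{2\sigma}\big)^n$, where $\sigma=\sqrt{1-V}$ for $V<8/9$ and $\sigma=\sqrt V-1$ for $V>16/9$.

\item[(c)] If $v_0\le-4$, there are at most four crossings. They are $\beta(V)$, the numbers $(t-1)^2(t+1)$ for the roots $t>1$ of $p_V$, and, when $V>4$, the number $V(2-\sqrt V)$.

\item[(d)] If $v_0>0$, the crossings are $(-1\pm\sqrt{1+v_0})\,v_0$.
\end{itemize}
\end{theorem}

Part (d) is \cite[Theorem 8.1]{CRS} and is included to complete the list. At $v_0=-1$, the first ten $q_n$ are the crossings computed numerically in \cite{CRS}.

\subsection{Hausdorff dimension}
Let $\mathcal C=2\mathcal K$ be the parabolic basin of $v\mapsto v+v^2/4$. It is an open set containing $(-4,0)$. Since $P(a)=v_0/2$, we have $v_0\in\mathcal C$ if and only if $a\in\mathcal K$.

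\begin{theorem}\label{THM:DIM}\hfill
\begin{itemize}
\item[(a)] If $v_0\in\mathcal C$, in particular if $-1\le v_0<0$, then $\dim_H(\B\cap U)=2$ for every neighborhood $U$ of $q=0$.
\item[(b)] If $v_0>0$ is sufficiently small, then $\dim_H\B=2$.
\item[(c)] If $|v_0|$ is sufficiently large, then $\dim_H\B<2$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{THM:REAL}}\label{SEC:REAL}

\subsection{Lemmas and setup}
In this section $q\neq0$ and $v$ are real. Write
\[
F_q(-V)=u(q,V)^2-1,\qquad u(q,V)=\frac{V^2}{2V-q}-1 .
\]
For $q<2V$ the function $u$ increases with $q$, and $u\ge q-1$ because $(V-q)^2\ge0$. For $V<q<2V$ it decreases with $V$.

\begin{lemma}\label{LEM:DYN}\hfill
\begin{itemize}
\item[(i)] Points $v>v_c$ are attracted to $\infty$, and points of $[0,v_c)$ are attracted to $0$. If $q<0$, the points of $[-1,0)$ are also attracted to $0$.
\item[(ii)] If $0<q\le32/27$, then $[-1,v_+]$ is invariant. If $0<q<32/27$, then $[-1,v_+)$ is attracted to $v_-$.
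\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is \cite[Lemmas 9.3 and 9.4]{CRS}. For (ii) use the coordinate $z=w+1$, in which $f_q$ becomes $1-q/(1-z^2)$. The image of the disc $|z|<\sigma$ is the disc whose diameter runs from $-\sigma$ to $1-q/(1+\sigma^2)<\sigma$. So the disc $|z|<\sigma$ is invariant and lies in the Fatou set. It contains the only nonperiodic critical point, so for $q<32/27$ it lies in the basin of the attracting fixed point. The map $v=z^2-1$ semiconjugates $f_q^2$ to $F_q$, and (ii) follows.
\end{proof}

\begin{lemma}\label{LEM:WINDOW}
Let $V>0$ and $t=t(q)$, and regard the value of $F_q$ at its pole as $+\infty$.
\begin{itemize}
\item[(i)] For $q<0$, the difference $F_q(-V)-v_c$ has the sign of $V-(1+t)^2$.
\item[(ii)] For $q>0$, we have $F_q(-V)>v_c$ if and only if $p_V(t)>0$ and $q<\beta(V)$. Equality holds if and only if $p_V(t)=0$ or $q=\beta(V)$.
\item[(iii)] For $V<4$, the condition in {\rm(ii)} reads $\alpha(V)<q<\beta(V)$, and $\alpha(V)<2V<\beta(V)$. The functions $\alpha$ and $\beta$ are continuous and increasing on $(0,1]$.
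\end{itemize}
\end{lemma}

\begin{proof}
We must compare $|u|$ with $t$. If $q<2V$, then $u>-1$, so $|u|-t$ has the sign of $V^2-(1+t)(2V-q)$. For $q>0$ this expression is $p_V(t)$. For $q<0$ it is $(V-(1+t)^2)(V+t^2-1)$.

If $q\ge2V$, the same expression shows that $p_V(t)>0$. For $q>2V$, the difference $|u|-t$ has the sign of
\[
V^2-(t-1)(q-2V)=(V-(t-1)^2)(V+t^2-1),
\]
which is the sign of $\beta(V)-q$. This proves (i), (ii), and the first assertion of (iii). For $V\le1$ we have $\partial_Vp_V<0$, while $\partial_tp_V>0$ at the root, so $\alpha$ is continuous and increasing.
\end{proof}

By Theorem \ref{THM:AB}, it remains to find the real active parameters and to decide whether active parameters accumulate at $0$.

\subsection{Proof of part (a)}
Put $v_k(q)=F_q^k(v_0)$. By the two lemmas, the orbit tends to $0$ for $q<0$ and for $q>q_0=\beta(V)$. It tends to $\infty$ for $q_1=\alpha(V)<q<q_0$.

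On $(0,q_1]$ the function $u(q,V)$ increases from $V/2-1<1$ to $t(q_1)>1$. For $q\le32/27$ in this interval we have $u\ge q-1>-\sigma$, while $\sigma$ decreases from $1$. The equation $u=\sigma$ is equivalent to $V=1-\sigma^2$ or $V=(1+\sigma)^2$. Comparing with the definition of $q_\infty$, we find that $q_\infty<q_1$ and that $|u|<\sigma$ on $(0,q_\infty)$. So the orbit tends to $v_-$ on $(0,q_\infty)$. At $q=q_\infty$ we obtain
\begin{equation}\label{EQ:ATQINF}
v_k(q_\infty)\in[-1,v_+]\ \text{ for all }k\ge1,\qquad v_k(q_\infty)=v_+\ \text{ if }q_\infty<32/27 .
\end{equation}
For $k\geq1$, the number $V_k=-v_k(q_\infty)$ therefore satisfies $V_k<q_\infty<2V_k$, since $q_\infty=(1+\sigma)(1-\sigma^2)$. Moreover $u(q_\infty,-v_k)>0$ for all $k\ge0$, because this number either equals $\sigma$ or is at least $32/27-1$.

We now construct $q_{2k}$ and $q_{2k+1}$ by induction on $k\ge1$, with the following hypothesis.
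\begin{quote}
The function $v_k$ is continuous and strictly increasing on $[q_\infty,q_{2k-1}]$, and $v_k\le v_c$ there, with equality only at $q_{2k-1}$.
\end{quote}
This holds for $k=1$, since $u(q,V)$ is positive and increasing on $[q_\infty,q_1]$.

Assume it for $k$, and let $q'$ be the zero of $v_k$ in the interval. On $[q',q_{2k-1})$ the orbit tends to $0$. On $[q_\infty,q')$ the function $V_k=-v_k$ takes values in $(0,1]$ and decreases to $0$. Hence
\[
q-\alpha(V_k(q))\qquad\text{and}\qquad q-\beta(V_k(q))
\]
are strictly increasing, and they are positive near $q'$. They are negative at $q_\infty$ by Lemma \ref{LEM:WINDOW}, because there $q<2V_k$ and $v_{k+1}<v_c$. Call their unique zeros $q_{2k+1}$ and $q_{2k}$, respectively. Then $q_\infty<q_{2k+1}<q_{2k}<q'$, and $v_{k+1}=v_c$ at both zeros. We have $0<v_{k+1}<v_c$ on $(q_{2k},q')$, and $v_{k+1}>v_c$ on $(q_{2k+1},q_{2k})$.

On $[q_\infty,q_{2k+1}]$ we have $V_k<q<2V_k$, so $u(q,V_k(q))$ is strictly increasing. It is positive at $q_\infty$. Hence $v_{k+1}$ is strictly increasing, and the induction is complete.

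Suppose that $q_*=\lim q_n$ exceeds $q_\infty$. At $q_*$, the points $v_1,v_2,\dots$ all lie in $[-1,-q_*/2)$. If $q_*\le32/27$, then $v_1(q_*)>v_1(q_\infty)=v_+(q_\infty)>v_+(q_*)$. If $q_*>32/27$, there is no negative fixed point. In both cases \eqref{EQ:FV} shows that the orbit increases and has no fixed point to converge to. This contradiction proves that $q_n\to q_\infty$.

On a connected open set of passive parameters, convergence of the orbit to $0$ at one parameter implies convergence to $0$ at all of them, by the identity theorem. Hence each $q_n$ is active, and active parameters accumulate at $0$. The limit $q_\infty$ is also active. At every other nonzero real parameter the orbit tends to an attracting fixed point, so the parameter is passive. \qed

\subsection{Proof of part (b)}
Let $q=q_n=q_\infty+\eta$ and $k=\lfloor n/2\rfloor$, and fix a small neighborhood $I$ of $v_+(q_\infty)$. The orbit $v_1,v_2,\dots$ increases, stays below $-q/2$ before step $k$, and reaches $v_c$ at step $k+1$. Outside $I$, its increments before step $k$ are bounded below, by \eqref{EQ:FV}. So it spends $n/2+O(1)$ steps in $I$.

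Suppose that $q_\infty=32/27$. With $x=v+8/9$, differentiation gives
\[
F_q(v)-v=\tfrac32\eta+\tfrac{27}4x^2+O(|x|^3+\eta|x|+\eta^2).
\]
If $8/9<V<16/9$, then $v_1(q_\infty)<-8/9$ and the orbit crosses all of $I$. Up to a factor $1+O(|I|)+o(1)$, the number of steps required is
\[
\int_\R\frac{dx}{\frac32\eta+\frac{27}4x^2}=\frac{2\sqrt2\,\pi}{9\sqrt\eta}.
\]
If $V=8/9$ or $V=16/9$, the orbit starts at $x=O(\eta)$ and needs half as many steps. Since $I$ is arbitrarily small, the first two formulas follow.

Suppose that $q_\infty<32/27$. Then $v_1(q)-v_+(q)\asymp\eta$, since $v_1'>0>v_+'$ at $q_\infty$. Linearizing at $v_+$, whose multiplier is $\Lambda(q)=4\sigma^2/(1-\sigma)^2>1$, gives $\Lambda(q)^{n/2}\eta\asymp1$. In particular $n\eta\to0$, so we may replace $\Lambda(q)$ by $\Lambda(q_\infty)$. \qed

\subsection{Proof of parts (c) and (d)}
If $V\ge4$ and $q>0$, then $F_q(v_0)>0$. By Lemma \ref{LEM:DYN}(i), a real $q\ne0$ is therefore passive unless $F_q(v_0)=v_c$ in case (c), or $v_0=v_c$ in case (d). The solutions of these equations are active, because $v_c$ is repelling. By Lemma \ref{LEM:WINDOW} and \eqref{EQ:FV}, they are the listed points.

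If $v_0>0$ or $v_0<-4$, then $P^m(a)\to\infty$. By \eqref{EQ:LIMIT}, $a$ escapes for all small complex $q$. If $v_0=-4$, the same is true, because $f_q^3(a)=(q-8)^2/32\to2$ and $P^m(2)\to\infty$. So $0\notin\B$. \qed

\section{Proof of Theorem \ref{THM:DIM}}\label{SEC:DIM}

We first show that a parabolic point with $k$ petals that attracts $a$ forces dimension at least $2k/(k+1)$. We then find such points with $k$ arbitrarily large.

\subsection{Background on parabolic points}
Write $\Exp Z=e^{2\pi iZ}$. For a parabolic fixed point with one petal, let $\Phi_{\rm att}$ be the attracting Fatou coordinate and $\Psi_{\rm rep}$ the inverse of the repelling one, both extended by the dynamics. The \emph{upper horn map} is $\Exp\circ\,\Phi_{\rm att}\circ\Psi_{\rm rep}\circ\Exp^{-1}$, extended to fix $0$ and restricted to the component of its domain that contains $0$.

Let $\mathcal P$ be the upper horn map of the Koebe map $Z\mapsto Z+2+1/Z$. Up to real constants and $o(1)$, its Fatou coordinates can be taken to be $Z/2-\frac14\log(\pm Z)$. Its Julia set is $[-\infty,0]$. Hence $\mathcal P$ has domain $\D$, we may normalize its critical value to be $1$, and $\Phi_{\rm att}\circ\Psi_{\rm rep}$ lowers imaginary parts by $\pi/4$ at the upper end. Thus $|\mathcal P'(0)|=e^{\pi^2/2}$.

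Let $\mathcal H$ be the class of maps $\E=\mathcal P\circ\phi^{-1}$ with $\phi:\D\to\mathcal D\subset\C$ conformal, $\phi(0)=0$, and $\E'(0)=1$. For these maps,
\begin{equation}\label{EQ:RADIUS}
|\phi'(0)|=e^{\pi^2/2}=139.04\ldots
\end{equation}
We need the following known results.

\begin{itemize}
\item[(P1)] (\cite[Appendix]{Sh1}, \cite{Sh2}.) Let $\mathcal Q(b_1,b_2)=\{b_1-|\im W|<\re W<b_2+|\im W|\}$, where $b_2>b_1+2$ and either endpoint may be infinite. Suppose that $g$ is holomorphic there, with $|g(W)-W-1|\le1/4$ and $|g'(W)-1|\le1/4$. Then there is a univalent $\Phi$ on $\mathcal Q(b_1,b_2)$ with $\Phi\circ g=\Phi+1$. It is unique up to a constant, and it identifies the orbit space with $\C/\Z$, preserving the two ends.

\item[(P2)] (\cite{Sh2,LY}; see also \cite{IS,Ch}.) Each $\E\in\mathcal H$ is a branched covering $\mathcal D\setminus\{0\}\to\C\setminus\{0\}$, branched only over $1$ and with simple critical points. The upper horn map of $P$, and that of any member of $\mathcal H$, belongs to $\mathcal H$. Here the critical value is given an integer attracting coordinate, and $\Psi_{\rm rep}$ is normalized so that the horn map has derivative $1$ at $0$.

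\item[(P3)] (\cite[\S4]{Sh1}, \cite{Sh2}.) Suppose that $h_n\to\E\in\mathcal H$, $h_n(0)=0$, and $h_n'(0)=e^{2\pi i/j_n}$ with integers $j_n\to\infty$. Then the perturbed Fatou coordinates of $h_n$ converge to those of $\E$. In the exponentiated coordinate, the first return map of $h_n$ to a fundamental crescent fixes $0$ with multiplier $1$, and it converges locally uniformly to the upper horn map of $\E$.

\item[(P4)] (Lavaurs' Theorem; for $k$ petals see \cite[\S7 and Appendix]{Sh1} and \cite{Ou}.) Suppose that $f_{q_*}$ has a fixed point with $k$ petals whose multiplier $\mu_*$ is a primitive $k$th root of unity. Let $q_N(\theta)$ correspond under \eqref{EQ:MU} to $\mu=\mu_*\exp\big(2\pi i/(k^2(N-\theta))\big)$. Let $\Phi$ be an attracting Fatou coordinate for $f_{q_*}^k$ on an immediate basin $U_0$. Then, for a suitable inverse repelling coordinate $\Psi:\C\to\widehat\C$, we have $f_{q_N(\theta)}^{kN}(w)\to\Psi(\Phi(w)+\theta)$ locally uniformly in $(w,\theta)\in U_0\times\C$.

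\item[(P5)] (Denker--Urba\'nski and Przytycki; see \cite[\S2]{McM}.) A rational map $f$ has a probability measure $\rho$ with $\rho(f(S))=\int_S|f'|^s\,d\rho$ whenever $f|_S$ is injective. Here $s=\hd f$ and the derivative is spherical.
\end{itemize}

Suppose that $f_q$ has a parabolic fixed point. Since $-1$ is the only free critical point, there is just one cycle of petals, and the Fatou set consists of the parabolic basin and the escaping points. The Julia set is the boundary of the escaping set. Therefore
\begin{equation}\label{EQ:NONESC}
\text{every open set of non-escaping points lies in the parabolic basin.}
\end{equation}

\subsection{Parabolic points with many petals}
The exponent in the next proposition is McMullen's bound for parabolic points of rank two \cite{McM}. We need to attain it at parameters where $a$ is active.

\begin{proposition}\label{PROP:PETALS}
Suppose that $f=f_{q_*}$ has a fixed point whose multiplier is a primitive $k$th root of unity, with $k\ge3$, and that $a$ lies in its parabolic basin $\mathcal U$. Then $\dim_H(\A\cap U)\ge2k/(k+1)$ for every neighborhood $U$ of $q_*$.
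\end{proposition}

\begin{proof}
Take $\Phi$ and $\Psi$ from (P4). Extend $\Phi$ to each component of $\mathcal U$ by composing with the first iterate of $f$ that maps the component to $U_0$. Choose $\theta$ so that $\Psi(\Phi(a)+\theta)$ is a repelling periodic point. By Hurwitz's Theorem there are $\theta_N\to\theta$ such that $a$ lands non-persistently on a repelling cycle at $q_N(\theta_N)$. These parameters are active and tend to $q_*$. Write $f_N$ for the corresponding maps. By Lemma \ref{LEM:TRANSFER}, it suffices to prove that $\liminf\hd f_N\ge2k/(k+1)$.

Put $L=\Psi\circ(\Phi+\theta)$ and $E=\Phi\circ\Psi+\theta$, so that $L\circ\Psi=\Psi\circ E$. On each component of $\mathcal U$, the map $L$ is a locally uniform limit of iterates of the $f_N$. As $\im Z\to\pm\infty$ we have $E(Z)=Z+c_\pm+o(1)$.

We claim that $\im c_+<\im c_-$; the argument is that of \cite{BE}. Modulo $\Z$, the only singular value of $E$ is $\Phi(-1)+\theta$. So the inverse branches at the two ends extend univalently to the half-cylinders above and below this value. Their images are disjoint and omit the open set where $\Psi$ escapes. Gr\"otzsch's inequality gives the claim. Thus at least one end of the cylinder is repelling for $E$. We assume that $\im c_+<0$, the other case being symmetric.

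Let $H$ be an upper half-plane within the linearization domain of this end, and let $\Omega$ be the component of $\Psi^{-1}(\mathcal U)$ containing $H$. By Montel's Theorem at the repelling end, the iterates of $E$ cannot all map $H$ into $\Omega$. Since $H$ is connected, there are $Z_0\in H$ and $i_0$ such that $\Psi(E^{i_0}(Z_0))$ lies in the Julia set. Let $D$ be a small disc about $Z_0$. The map $f$ has no exceptional points, so for some $m$ the map $f^m\circ\Psi\circ E^{i_0}$ sends a compact subdisc of $D$ onto $\widehat\C$.

Consider the sets $D_{ij}=E^{-i}(D)-j$, for integers $i\ge0$ and $j\ge C_1(i+1)$ with $C_1$ large. By linearization they are pairwise disjoint, $D_{ij}$ lies within a bounded distance of $-i\,c_+-j$, and $|(E^i)'|$ is uniformly bounded on them. They lie far out in a sector about the negative axis. There $\Psi$ is univalent and $|\Psi'(Z)|\asymp|Z|^{-1-1/k}$. So the sets $\Psi(D_{ij})$ are disjoint. The map $f^m\circ L^{i+i_0}\circ f^{kj}$ sends a compact subset of $\Psi(D_{ij})$ onto $\widehat\C$, and its spherical derivative on $\Psi(D_{ij})$ is $O(j^{1+1/k})$.

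For fixed $(i,j)$ and large $N$, some iterate of $f_N$ therefore maps $\Psi(D_{ij})$ onto $\widehat\C$ with derivative at most $Cj^{1+1/k}$, where $C\ge1$ does not depend on $i$ and $j$. Suppose that $\hd f_N\le s$ for infinitely many $N$. For large such $N$, the measure in (P5) gives $\Psi(D_{ij})$ mass at least $(Cj^{1+1/k})^{-s}$. Applying this to arbitrary finite sets of pairs, we get
\[
\sum_{i\ge0}\ \sum_{j\ge C_1(i+1)}\big(Cj^{1+1/k}\big)^{-s}\le1 .
\]
Convergence requires $s(1+1/k)>2$.
\end{proof}

\subsection{Two parabolic basins cover the unit disc}
The next proposition replaces the criticality of $v_0=-1$. The method of estimating a horn map by applying distortion theorems to a part of its covering structure is due to Inou and Shishikura \cite{IS}.

\begin{proposition}\label{PROP:COVER}
Let $\E\in\mathcal H$ and $0<|x_0|\le1$. Put $\lambda=1$ if $\re x_0\ge-\frac25|x_0|$, and $\lambda=-1$ otherwise. Then $x_0$ lies in the parabolic basin of $0$ for $x\mapsto\E(\lambda x)$. This map has exactly one petal if $\lambda=1$, and exactly two if $\lambda=-1$.
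\end{proposition}

We work with $G(\zeta)=4/\E(4/\zeta)$.

\begin{lemma}\label{LEM:G}
There is a constant $\gamma$ with $|\gamma|\le1/6$ such that, whenever $m=\zeta-\gamma$ satisfies $|m|\ge7/5$, the value $G(\zeta)$ is defined and
\[
G(\zeta)=t+2+\frac1t,\qquad t=m-\frac12+\delta,\qquad|\delta|\le\frac{2}{15|m|}.
\]
\end{lemma}

\begin{proof}
Let $s$ be holomorphic on a simply connected domain containing $0$. Assume that $s$ omits $1$ and vanishes at $0$ and nowhere else. Then $4s(1-s)$ vanishes only at $0$, and it takes the value $1$ only with even multiplicity. By (P2) and the monodromy theorem, there is a holomorphic map $\varphi$ into $\mathcal D$ with
\begin{equation}\label{EQ:LIFT}
\E\circ\varphi=4s(1-s),\qquad\varphi(0)=0 .
\end{equation}

First let $s(x)=16x-128x^2+\cdots$ be the elliptic modular function, as a function of $x=e^{\pi i\tau}\in\D$. Write $\varphi(x)=64x(1+Ax+\cdots)$. The right side of \eqref{EQ:LIFT} is $64x-1536x^2+\cdots$, so $\E(x)=x-\frac{24+A}{64}x^2+\cdots$. Hence
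\begin{equation}\label{EQ:GAMMA}
G(\zeta)=\zeta+\tfrac32-\gamma+O(1/\zeta),\qquad\gamma=-A/16 .
\end{equation}
The self-map $\omega=\phi^{-1}\circ\varphi$ of $\D$ has $|\omega'(0)|=\kappa:=64e^{-\pi^2/2}=0.460\ldots$ by \eqref{EQ:RADIUS}. The Schwarz--Pick inequality bounds its second coefficient by $1-\kappa^2$. Together with Bieberbach's inequality for $\phi$, this gives $|A|\le(1-\kappa^2)/\kappa+2\kappa<8/3$. So $|\gamma|\le1/6$.

Next let $s$ be the identity map of $\C\setminus[1,\infty)$. We claim that the new lift $\varphi$ is univalent. Otherwise $\varphi(s)=\varphi(1-s)$ at some $s\ne1/2$. Since $\E$ is locally injective at $\varphi(s)$, this equation then holds identically. It extends $\varphi$ to a nonconstant entire function with values in $\mathcal D$, which is impossible.

Substitute $s=1/(1+t)$ and $t=\frac14(u+1/u)-\frac12$, with $|u|>1$. Then $\zeta=4/\varphi(s)$ satisfies $G(\zeta)=t+2+1/t$. The function $g(u)=4(\zeta-\gamma)$ is univalent on $|u|>1$, and $g(u)=u+O(1/u)$ by \eqref{EQ:GAMMA}. Such a function takes every value of modulus greater than $2$ and satisfies $|g(u)|\le2|u|$. The area theorem gives $|g(u)-u|\le(|u|^2-1)^{-1/2}$.

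If $g(u)=4m$ with $|m|\ge7/5$, these bounds give successively $|u|\ge2.8$, $|u|\ge5.2$, and $|u|\ge4|m|-0.2\ge3.85|m|$. Therefore $\delta=\frac14(u+1/u-g(u))$ satisfies $|\delta|\le2.02/(4|u|)\le2/(15|m|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:COVER}]
Put $\zeta_0=4/x_0$, so that $|\zeta_0|\ge4$.

{\bf Case 1:} $\lambda=1$. Let $\mathbf n=(3\pm4i)/5$, with the sign of $\im\zeta_0$. In the coordinate $T=m-\frac12$, the map $G$ is
\[
T\mapsto T+\tfrac32-\gamma+\delta+1/t .
\]
We have $\re(\bar{\mathbf n}\zeta_0)\ge4(4\sqrt{21}-6)/25>1.97$, so the initial point lies in the half-plane $\re(\bar{\mathbf n}T)>1.4$. On this half-plane $|m|>1.7$, $|\delta|<0.08$, and $\re(\bar{\mathbf n}t)>1.32$. Thus $1/(\bar{\mathbf n}t)$ lies in the disc with diameter $[0,1/1.32]$, and
\[
\re\frac{\bar{\mathbf n}}t\ge\frac{\re(\bar{\mathbf n}^2)-1}{2\cdot1.32}>-0.49 .
\]
Each step increases $\re(\bar{\mathbf n}T)$ by at least $0.9-0.17-0.08-0.49=0.16$. So the half-plane is invariant and its points tend to $\infty$. There is one petal, because $\frac32-\gamma\ne0$.

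{\bf Case 2:} $\lambda=-1$. The map $\zeta\mapsto G(-\zeta)$ is conjugate to $-G$, and we must follow the orbit of $-\zeta_0$ under $-G$. In the coordinate $\xi=\zeta+\frac34-\frac\gamma2$, the map $-G$ is
\begin{equation}\label{EQ:XI}
\xi\mapsto-\xi-\frac{1+\delta t}{t},\qquad t=\xi-\frac54-\frac\gamma2+\delta .
\end{equation}
Let
\[
S=\{\eta:\ \re\eta>\tfrac94,\ \ |\im\eta|<\tfrac73(\re\eta-\tfrac12)\}.
\]
Since $\re(-\zeta_0)>1.6$ and $|\im\zeta_0|<\frac73\re(-\zeta_0)$, the initial value of $\xi$ lies in $S$.

Let $\xi=\pm\eta$ with $\eta\in S$. For the upper sign $\re m>1.41$, and for the lower sign $|m|>2.9$. In both cases $|\delta|<0.096$ and $|t|\le1.2|m|$, so $|\delta t|\le0.16$. The point $\pm t$ is within $0.18$ of $\eta\mp\frac54$. Hence
\[
\re(\pm t)\ge\re\eta-1.43>0.82,\qquad|\im t|\le5.2\,\re(\pm t).
\]
So $\psi=\arg(\pm t)$ has $\cos\psi>0.18$. By \eqref{EQ:XI}, the image of $\xi$ is $\mp\eta'$, where
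\[
\eta'=\eta+\frac{e^{-i\psi}+\varepsilon}{|t|},\qquad|\varepsilon|\le0.16 .
\]
In particular $\re\eta'\ge\re\eta+0.02/|t|$.

To see that $\eta'\in S$, we check that $\ell(\eta')>7/6$, where $\ell=\frac73\re-\im$; the other side of $S$ is symmetric. If $\psi\ge0$, then $\ell(e^{-i\psi})\ge1$ and $|\ell(\varepsilon)|<0.41$, so $\ell(\eta')>\ell(\eta)$. If $\psi<0$, then $\im\eta'<0.18+1.16/0.82<1.6$, so $\ell(\eta')>5.25-1.6$.

Thus $S\cup(-S)$ is invariant, and the estimate on $\re\eta'$ shows that its points tend to $\infty$. Finally, $(1+\delta t)/t=b/\xi+O(\xi^{-2})$ with $b\ne0$. The second iterate is $\xi+2b/\xi+O(\xi^{-2})$, which has two petals.
\end{proof}

\subsection{Return maps near $q=0$}
The degree of $f_q$ drops at $q=0$, so the usual perturbation theorems do not apply there, and we build the return maps directly. (Limits such as \eqref{EQ:LIMIT} are studied in \cite{Ep}.) For large real $\nu$, let $q(\nu)$ correspond under \eqref{EQ:MU} to $\mu=-e^{\pi i/\nu}$. Then $q(\nu)\sim-8\pi^2/\nu^2$.

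Let $\E:\mathcal D\to\C$ be the upper horn map of $P$, normalized as in (P2). Put $\chi=\Exp\circ\,\Phi_{\rm att}$ on $\mathcal K$, so that $\chi(-1)=1$.

\begin{proposition}\label{PROP:RETURN}
Let $\nu\to\infty$ in such a way that $e^{\pi i(1-\nu)}\to\lambda$. Fix open sets $\mathcal K'\Subset\mathcal K$ and $\mathcal D'\Subset\lambda^{-1}\mathcal D$, with $0\in\mathcal D'$. For large $\nu$ there are holomorphic maps $\chi_\nu$ on $\mathcal K'$ and $h_\nu$ on $\mathcal D'$ such that:
\begin{itemize}
\item[(i)] $\chi_\nu\to\chi$ and $h_\nu(x)\to\E(\lambda x)$ uniformly;
\item[(ii)] $h_\nu(0)=0$ and $h_\nu'(0)=e^{\pi i(1-\nu)}$;
\item[(iii)] if the $h_\nu$-orbit of $\chi_\nu(w)$ stays in $\mathcal D'$, then $w$ does not escape under $f_{q(\nu)}$.
\end{itemize}
\end{proposition}

\begin{proof}
The map $f=f_{q(\nu)}$ has a fixed point $w_1\sim2\pi i/\nu$ of multiplier $\mu$, and another fixed point $w_2\sim-w_1$. Put $X(w)=(w-w_1)/(w-w_2)$. From $f(w)-w_i=-w_i(w-w_i)(w+2+w_i)/(w^2+2w)$ we get
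\[
X(f(w))=\mu\,X(w)\,K(w),\qquad K(w)=1-\frac{(w_1-w_2)(w-w_1)}{2(1+w_1)(w+2+w_2)} .
\]
Define a covering $w=\tau(W)$ by $X(w)=e^{2\pi iW/\nu}$. Then $\tau(W)\to-2/W$ as $\nu\to\infty$, and $|\tau(W)-w_1|\le C/\nu+C/\operatorname{dist}(W,\nu\Z)$. Away from $\nu\Z$, the map $f$ has the two commuting lifts
\[
A^\pm(W)=W+\frac{1\pm\nu}2+\epsilon(W),\qquad\epsilon(W)=\frac{\nu}{2\pi i}\log K(\tau(W))=O(|\tau(W)-w_1|).
\]
Their composition $g$ is a lift of $f^2$ that is close to $W+1$ away from $\frac\nu2\Z$.

Fix a large $R$. The regions $\Omega^+=\mathcal Q(R,\frac\nu2-R)$ and $\Omega^-=\Omega^+-\frac\nu2$ are at distance at least $R/\sqrt2$ from $\frac\nu2\Z$. By Cauchy's estimates, (P1) applies to $g$ on both regions and gives Fatou coordinates $\Phi^\pm$. When normalized at $\pm2R$, these univalent functions form normal families in $\nu$. By \eqref{EQ:LIMIT} and the uniqueness in (P1), we can arrange that
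\[
\Phi^+(W)\to\Phi_{\rm att}(-2/W),\qquad\Phi^-(W)\to\Psi_{\rm rep}^{-1}(-2/W).
\]
The lift $A^-$ commutes with $g$ and maps $\mathcal Q(R+2,\frac\nu2-R-2)$ univalently into $\Omega^-$. By uniqueness again, $\Phi^-\circ A^-=\Phi^++c_\nu$ there, for some constant $c_\nu$.

Let $\Sigma=\{R<\re W<\nu/4\}$. A fixed iterate of $f^2$ takes each $w\in\mathcal K'$ to a point $\tau(W')$ with $W'\in\Sigma$. We set $\chi_\nu(w)=\Exp\Phi^+(W')$. Then $\chi_\nu\to\chi$.

Similarly, let $W\in\Omega^-$ satisfy $|\re W+2R|\le2$. Iterate $f^2$ on $\tau(W)$ until we reach $\tau(W')$ with $W'\in\Sigma$, and set
\[
\E_\nu(\Exp\Phi^-(W))=\Exp\Phi^+(W').
\]
If $\im W\ge5R$, then $W\in\Omega^+$ and the right side is simply $\Exp\Phi^+(W)$. So $\E_\nu$ is defined on a punctured disc independent of $\nu$, and it extends holomorphically to fix $0$. On a compact subset of $\mathcal D\setminus\{0\}$ a bounded number of iterates suffices, and there $\E_\nu\to\E$ by \eqref{EQ:LIMIT}. By the maximum principle the convergence is also uniform near $0$.

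Put $h_\nu(x)=\E_\nu(x\Exp c_\nu)$. For large $\im W$ it sends $\Exp\Phi^+(W)$ to $\Exp\Phi^+(A^-(W))$. For fixed $\nu$, as $\im W\to+\infty$ in a vertical strip we have $\epsilon(W)\to0$. Koebe's distortion theorem and the equation $\Phi^+\circ g=\Phi^++1$ then give $(\Phi^+)'(W)\to1$. This proves (ii). Since $\E_\nu'(0)\to1$, it follows that $\Exp c_\nu\to\lambda$, which proves (i).

One step of $h_\nu$ follows a forward orbit of $f$ from $\tau(\Sigma)$ back to $\tau(\Sigma)$: it crosses $\Omega^+$ by $g$, applies $A^-$, and continues as in the definition of $\E_\nu$. Under the hypothesis of (iii), the orbit of $w$ therefore visits $\tau(\Sigma)$ infinitely often. The closure of $\tau(\Sigma)$ contains neither $\infty$ nor $0$, since $X(\infty)=1$ and $X(0)$ is close to $-1$. So $w$ does not escape.
\end{proof}

\subsection{Completion of the proof}
{\bf Part (a).} Here $a\in\mathcal K$. We have $|\chi(\bar a)|=1/|\chi(a)|$, and conjugating $v_0$ reflects $\B$ in the real axis. So we may assume that $|\chi(a)|\le1$. Choose $\lambda=\pm1$ by applying Proposition \ref{PROP:COVER} to $x_0=\chi(a)$. Let $\nu=n$ run through the odd integers if $\lambda=1$, and through the even integers if $\lambda=-1$.

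By Proposition \ref{PROP:RETURN}, $h_n'(0)=\lambda$ and $h_n(x)\to\E(\lambda x)$. The limit has the least number of petals possible for its multiplier. So the usual estimate producing attracting petals is uniform in $n$, and a fixed neighborhood of $x_0$ lies in the parabolic basin of $h_n$ for large $n$. Its orbits stay in a fixed $\mathcal D'$. By Proposition \ref{PROP:RETURN}(iii) and \eqref{EQ:NONESC}, $a$ lies in the parabolic basin of $f_{q(n)}$.

The multiplier $-e^{\pi i/n}$ has order at least $n$, and $q(n)\to0$. Proposition \ref{PROP:PETALS} gives $\dim_H(\B\cap U)\ge2n/(n+1)$ for infinitely many $n$.

{\bf Part (b).} Take $\nu=n-2/j$, with $n$ odd and $j$ a positive integer. Then $h_\nu'(0)=e^{2\pi i/j}$, and $h_\nu\to\E$ as $n,j\to\infty$. By (P3), the return maps of $h_\nu$ have multiplier $1$ and converge to the upper horn map $\E_2\in\mathcal H$ of $\E$. The point $w=-1$ projects to the critical value $1$ of $\E$, which in turn projects to the critical value $1$ of $\E_2$. By Proposition \ref{PROP:COVER}, this last point is in the parabolic basin of $\E_2$.

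As in part (a), a fixed neighborhood of it stays in the parabolic basin of the return maps. Hence there are $r>0$ and $n_0$ such that the disc $|w+1|<r$ lies in the parabolic basin of $f_{q(\nu)}$ whenever $n,j\ge n_0$.

Given a small $v_0>0$, let $n$ be the odd integer nearest to $\pi\sqrt{8/v_0}$. Then $f_{q(\nu)}(a)=q(\nu)/v_0\to-1$ as $v_0\to0$, uniformly in $j$. So if $v_0$ is small enough, $a$ lies in the parabolic basin for every $j\ge n_0$. The multiplier has order at least $(nj-2)/2$. Let $j\to\infty$ and apply Proposition \ref{PROP:PETALS}.

{\bf Part (c).} Choose $R_0$ so that $f_q$ is hyperbolic for $|q|>R_0$. If $|v_0|$ is large, then $F_q^m(v_0)\to\infty$ for $0<|q|\le2R_0$, while $F_q^m(v_0)\to0$ for all sufficiently large $|q|$. By Theorem \ref{THM:AB}, $\B$ is a compact set of hyperbolic parameters at which $a$ lies in the Julia set.

Near $q_*\in\B$ the Julia set $J$ of $f_{q_*}$ moves holomorphically. Extend this motion to a motion $\iota_q$ of the sphere. The map $q\mapsto\iota_q^{-1}(a)$ is quasiregular near $q_*$ \cite{DH}, and it is nonconstant because $q_*$ is active. It sends $\B$ into $J$, and $\dim_HJ<2$ by hyperbolicity. A quasiregular map is a holomorphic map composed with a quasiconformal one, and quasiconformal maps preserve the property of having dimension less than two \cite{GV}. So $\B$ has dimension less than two near $q_*$. Compactness finishes the proof. \qed

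\section{Conclusions}\label{SEC:END}

For the DHL, the continuous accumulation locus of the $q$-plane zeros is the closure of the active locus at every $v_0\neq0$, and Theorem \ref{THM:REAL} lists its real points for every real $v_0\neq0$. Hausdorff dimension two is not peculiar to the chromatic zeros. It holds for the whole antiferromagnetic range, already in every neighborhood of $q=0$. For the ferromagnet the dimension is two at high temperature and less than two at low temperature. We have not determined the dimension at intermediate ferromagnetic temperatures, nor whether a single threshold separates the two regimes.

\end{document}
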